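# When are the spectra of a domain periodic?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D\subset\mathbb R^n$ be a bounded set of finite perimeter for which $L^2(D)$ has an orthogonal basis of exponentials. Assume that the Gauss map of $D$ is countable-to-one outside a part of the boundary of area at most $|D|/(100\operatorname{diam}D)$. We prove that every spectrum of $D$ is a finite union of cosets of a lattice which depends only on $D$. It follows that $D$ tiles $\mathbb R^n$, with a finite multiplicity, along the dual lattice. Examples show that the multiplicity is needed, and that $1/100$ cannot be replaced by any number larger than $2$.

---

Let $D\subset\mathbb R^n$ be bounded and measurable, with $|D|>0$, and write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$. A set $\Lambda\subset\mathbb R^n$ is a *spectrum* of $D$ if $\{e_\lambda\}_{\lambda\in\Lambda}$ is an orthogonal basis of $L^2(D)$, and $D$ is *spectral* if it has a spectrum. A spectrum is *periodic* if
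$$\Lambda=\{\lambda_1,\dots,\lambda_m\}+L, \tag{1}$$
where $L$ is a lattice of rank $n$ and the $\lambda_i$ are distinct modulo $L$.

Fuglede [Fug] conjectured that the spectral sets are exactly the translational tiles. This is true for convex bodies [LM], but false for general sets in every dimension $n\ge2$ ([Tao], [KM], [Zh]). It remains to find out how much structure an orthogonal basis does force.

Iosevich and Pedersen [IP] showed that the size of the boundary of $D$ controls the gaps in $\Lambda$. On the line much more is known. Bose and Madan [BM] proved that every spectrum of a finite union of intervals is periodic. Iosevich and Kolountzakis [IK], starting from the boundedness of the gaps, extended this to all bounded subsets of $\mathbb R$, and deduced that Fuglede's tiling conclusion holds there up to multiplicity.

Periodicity fails for $n\ge2$, since the cube has non-periodic spectra ([IP2], [LRW]). The positive results we know of in higher dimensions concern special sets. For instance, Greenfeld and Lev [GL] treat the spectral convex polytopes in dimensions two and three that are not prisms.

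We show that, for sets of finite perimeter in any dimension, periodicity can fail only if the Gauss map degenerates on a definite part of the boundary, as it does on the faces of the cube. Curvature is known to prevent a convex body from being spectral [IKT]. Non-convex spectral sets can be curved, and for them curvature forces periodicity.

**Notation.** A set $D$ has *finite perimeter* if $\nabla\chi_D$ is a finite measure. We write $\partial^*D$ for its reduced boundary, $N$ for the outer unit normal, $\sigma$ for the $(n-1)$-dimensional Hausdorff measure on $\partial^*D$, and $P=\sigma(\partial^*D)$. We use De Giorgi's theorem (see [Mag], Chapter 15): $\nabla\chi_D=-N\sigma$, and for every $y\in\partial^*D$,
$$t^{-1}(D-y)\longrightarrow\{x:x\cdot N(y)<0\}\quad\text{locally in measure as }t\downarrow0. \tag{2}$$
Fourier transforms are taken with the kernel $e^{-2\pi i\xi\cdot x}$. The dot product is bilinear, $B_R$ is the closed ball of radius $R$ about the origin, and "countable" includes "finite".

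**Theorem 1.** *Let $D\subset\mathbb R^n$ be a bounded spectral set of finite perimeter. Suppose that there is a Borel set $Z\subset\partial^*D$ such that*
$$\{y\in\partial^*D\setminus Z:\ N(y)=\omega\}\ \text{ is countable for every }\omega\in S^{n-1}, \tag{3}$$
*and*
$$\sigma(Z)\le\frac{|D|}{100\operatorname{diam}D}. \tag{4}$$
*Then there is a lattice $L$ of rank $n$ such that every spectrum of $D$ is a finite union of cosets of $L$.*

The hypothesis holds with $\sigma(Z)=0$ if the boundary is piecewise $C^2$ with Gaussian curvature non-zero almost everywhere. It also holds if $D$ is formed from finitely many strictly convex bodies by unions, intersections and differences. The set $D$ need not be connected, and nothing further is assumed about the boundary inside $Z$. The theorem does not cover polytopes in dimensions $n\ge2$, or sets of infinite perimeter.

As a consequence we can describe all the spectral sets in this class. Write $L^*$ for the lattice dual to $L$.

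**Corollary 2.** *A bounded set $D$ of positive measure and finite perimeter which satisfies (3) and (4) is spectral if and only if there are a lattice $L$ of rank $n$ and points $\lambda_1,\dots,\lambda_m$ with the following property. For almost every $x$, the set $A_x=L^*\cap(D-x)$ has exactly $m$ elements, and the matrix*
$$\big(e^{2\pi i\lambda_i\cdot a}\big)_{1\le i\le m,\ a\in A_x} \tag{5}$$
*has orthogonal rows. In particular, if $D$ is spectral, its translates by $L^*$ cover almost every point exactly $m$ times.*

Indeed, this property is the known criterion for a set (1) to be a spectrum of a bounded set (see [Ped]). To check it, use Fourier series on a fundamental domain of $L^*$. The map $f\mapsto(\hat f(\lambda))_{\lambda\in\Lambda}$ then becomes, up to a constant, multiplication of the vector $(f(x+a))_{a\in A_x}$ by the matrix $(e^{-2\pi i\lambda_i\cdot(x+a)})$. This operator is a multiple of a unitary exactly when almost all these matrices are square with orthogonal rows.

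**Example 3.** When $n=1$, a bounded set of finite perimeter is, up to a null set, a finite union of intervals. We may take $Z=\emptyset$, and Theorem 1 gives a new proof of the theorem of Bose and Madan.

**Example 4.** Let $n\ge2$, and put
$$\Phi(x)=x+\epsilon\psi(x),\qquad \psi_i(x)=\sum_{l\ne i}\cos2\pi x_l. \tag{6}$$
For small $\epsilon>0$ this is an analytic diffeomorphism which commutes with integer translations. Hence $T=\Phi([0,1]^n)$ is a fundamental domain of $\mathbb Z^n$. The hypersurface $\Phi(\{x_i=0\})$ has second fundamental form $\pm4\pi^2\epsilon I$ at $\Phi(0)$. By analyticity its Gaussian curvature is non-zero almost everywhere. So for every finite $A\subset\mathbb Z^n$, the set $A+T$ satisfies (3) with $\sigma(Z)=0$.

Now let $\Lambda$ be any periodic spectrum of any bounded set, in coordinates for which $L=\mathbb Z^n$. Take for $A$ a typical set $A_x$. By the criterion (5), $\Lambda$ is a spectrum of $A+T$. Thus every periodic spectrum occurs in Theorem 1.

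**Example 5.** The constructions in [Tao], [KM] and [Zh] give finite sets $A\subset\mathbb Z^n$ such that $A+[0,1]^n$ has a $\mathbb Z^n$-periodic spectrum but does not tile. Then $A+T$ is spectral. It does not tile when $\epsilon$ is small, since otherwise a limit of the translation sets, which are uniformly separated, would give a tiling by $A+[0,1]^n$. So Fuglede's conjecture fails in our class, and the multiplicity in Corollary 2 cannot be removed.

**Example 6.** The bound (4) is sharp up to the value of the constant, uniformly in $n\ge2$. Replace $\psi_n$ by $0$ in (6), and let $D=\Phi([0,1]^{n-1}\times[0,H])$. Every horizontal section of $D$ is a fundamental domain of $\mathbb Z^{n-1}$. Therefore
$$\{(l,\ a_l+j/H):\ l\in\mathbb Z^{n-1},\ j\in\mathbb Z\}$$
is a spectrum for any real numbers $a_l$. If $a_0=1/(2H)$ and all other $a_l$ vanish, it has only vertical periods. Condition (3) holds when $Z$ consists of the top, the bottom and a null set. Here $\sigma(Z)=2$, while $|D|/\operatorname{diam}D\to1$ as $H\to\infty$.

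The central identity in the proof (Lemma 9) is
$$\int_{\{y\in\partial^*D:\ N(y)\in E\}}e^{2\pi i(\lambda-\mu)\cdot y}\,N(y)\,d\sigma(y)=0,\qquad\lambda,\mu\in\Lambda, \tag{7}$$
where $E=-E$ is any symmetric Borel subset of $S^{n-1}$. For $E=S^{n-1}$ this is orthogonality combined with the divergence theorem. Completeness makes it hold one normal direction at a time.

Identity (7) is valid for every bounded spectral set of finite perimeter. For $\lambda=\mu$ it says that the image of $\sigma$ under $N$ is an even measure. This was known for convex bodies [Kol] and for polytopes [KP]. For convex polytopes, relations of a similar kind were obtained in [GL] for certain limits of translates of a spectrum.

Under (3), identity (7) yields functions which vanish on $\Lambda-\Lambda$ and are almost periodic up to a small error. We then show that each almost period lies near an exact period of $\Lambda$. Favorov [Fav] passes from almost periods to periods for sets with a discrete difference set, a property which is not available to us in advance. The picture of flat faults as the obstruction to rigidity goes back to Kenyon's work on planar tilings [Ken].

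We divide the argument into six lemmas. The hypotheses are invariant under translations and dilations, so we assume from now on that $|D|=1$ and $0\in D$. Put $\ell=\operatorname{diam}D$ and
$$F=\widehat{\chi_D},\qquad G(\xi)=\widehat{N\sigma}(\xi)=-2\pi i\,\xi\,F(\xi).$$
Since $|F(\xi)-1|\le2\pi\ell|\xi|$, distinct points of a spectrum $\Lambda$ are at least $1/(2\pi\ell)$ apart. Parseval's identity gives
$$\sum_{\lambda\in\Lambda}\overline{F(\xi-\lambda)}\,F(\xi+\eta-\lambda)=F(\eta),\qquad\xi,\eta\in\mathbb R^n. \tag{8}$$
In particular $\sum_\lambda|F(\xi-\lambda)|^2=1$.

Note that $\Lambda$ is also a spectrum of each translate $D+h$. For a unit vector $v$ and $t>0$ we have the identity of measures
$$\chi_{D+tv}-\chi_D=\int_0^t\big((v\cdot N)\sigma\big)(\cdot-sv)\,ds. \tag{9}$$
Consequently $|D\,\triangle\,(D+h)|\le P|h|$.

The first lemma is the estimate (11) of [IP], with the perimeter in place of the Minkowski content. The method comes from [BCT].

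**Lemma 7.** *For every spectrum $\Lambda$, every $\xi\in\mathbb R^n$ and every $R>0$,*
$$\sum_{\lambda\in\Lambda,\ |\xi-\lambda|>R}|F(\xi-\lambda)|^2\le\frac{2\sqrt n\,P}{R}.$$

The function $e_\xi(\chi_D-\chi_{D+h})$ is the difference of a function supported in $D\setminus(D+h)$ and one supported in $(D+h)\setminus D$. Parseval's identity on $D$ and on $D+h$ therefore gives
$$\sum_\lambda|F(\xi-\lambda)|^2\,|1-e^{2\pi i(\xi-\lambda)\cdot h}|^2\le2P|h|.$$
Take $h=\gamma/R$, where $\gamma$ is a standard Gaussian vector in $\mathbb R^n$, and average. The second factor on the left becomes $2(1-e^{-2\pi^2|\xi-\lambda|^2/R^2})$, which exceeds $1$ when $|\xi-\lambda|>R$. Since $\mathbb E|\gamma|\le\sqrt n$, the lemma follows.

Let $\kappa(t)=|D\cap(D+t)|$, and let $\Delta=\{t\neq0:\kappa(t)>0\}$. This set is open and symmetric. The next lemma is a form of the known fact that the Fourier transform of the counting measure of $\Lambda$ vanishes on $\Delta$ (see [Kol]).

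**Lemma 8.** *If $f,g\in L^2(\mathbb R^n)$ have compact supports and $\operatorname{supp}f-\operatorname{supp}g\subset\Delta$, then $\sum_{\lambda\in\Lambda}\hat f(\lambda)\overline{\hat g(\lambda)}=0$ for every spectrum $\Lambda$.*

The function $\phi(t)=\int f(x+t)\overline{g(x)}\,dx$ has compact support in $\Delta$. Both $\hat\phi=\hat f\,\overline{\hat g}$ and $\hat\kappa=|F|^2$ are integrable. By Wiener's division lemma, $\phi=\kappa u$, where $u$ is the inverse Fourier transform of an integrable function $\hat u$. Thus $\hat\phi=|F|^2*\hat u$ everywhere, both sides being continuous. Summing over $\Lambda$ and using (8), we obtain
$$\sum_\lambda\hat\phi(\lambda)=\int\hat u=u(0)=\phi(0)=0.$$

**Lemma 9.** *Identity (7) holds for every spectrum $\Lambda$ and every symmetric Borel set $E\subset S^{n-1}$.*

Fix $\epsilon>0$. Choose compact sets $K\subset N^{-1}(E)$ and $K'\subset\partial^*D\setminus N^{-1}(E)$ with $\sigma(K\cup K')>P-\epsilon$. If $y\in K$ and $y'\in K'$, then $N(y)\ne\pm N(y')$. Hence $y\ne y'$, and the two half-spaces given by (2) overlap in positive measure. It follows that $|(D-y)\cap(D-y')|>0$. Thus $K-K'$ is a compact subset of $\Delta$.

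We can therefore choose continuous, compactly supported functions $p,q:\mathbb R^n\to[0,1]$ with $p=1$ on $K$, $q=1$ on $K'$, and $\operatorname{supp}p-\operatorname{supp}q\subset\Delta$. Their supports are disjoint. So $w=1-p-q$ takes values in $[0,1]$, and $\int w^2d\sigma<\epsilon$.

Fix a unit vector $v$ and $t>0$. Put $A=D\setminus(D+tv)$ and $B=(D+tv)\setminus D$. Let $W:L^2(D)\to L^2(D+tv)$ be the unitary operator which sends $e_\nu$ to $e_\nu$ for each $\nu\in\Lambda$. Up to a translation, it is a member of Fuglede's unitary group [Fug]. It satisfies
$$\langle Wu,u'\rangle=\sum_{\nu\in\Lambda}\hat u(\nu)\overline{\widehat{u'}(\nu)}.$$
A function supported in $D\cap(D+tv)$ has the same coefficients in both spaces, so $W$ fixes it. Hence, if
$$f=e_\lambda\chi_A,\quad f'=e_\mu\chi_A,\quad g=e_\lambda\chi_B,\quad g'=e_\mu\chi_B,$$
then $Wf=g$ and $Wf'=g'$. By Lemma 8, $\langle W(pf),qg'\rangle=\langle W(qf),pg'\rangle=0$. Therefore
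$$\langle pf,f'\rangle=\langle W(pf),g'\rangle=\langle W(pf),pg'\rangle+\langle W(pf),wg'\rangle,$$
$$\langle g,pg'\rangle=\langle Wf,pg'\rangle=\langle W(pf),pg'\rangle+\langle W(wf),pg'\rangle.$$
Subtracting, and using $|A|+|B|\le Pt$, we get
$$\Big|\int(\chi_{D+tv}-\chi_D)\,p\,e_{\lambda-\mu}\,dx\Big|\le2(Pt)^{1/2}\Big(\int_{A\cup B}w^2dx\Big)^{1/2}.$$
By (9), the last integral is at most $\int_0^t\int w(y+sv)^2\,d\sigma(y)\,ds$. Divide by $t$ and let $t\to0$, using (9) on the left as well. The result is
$$\Big|\int p\,e_{\lambda-\mu}\,(v\cdot N)\,d\sigma\Big|\le2\sqrt{P\epsilon}.$$
On $K\cup K'$ the function $p$ is the indicator of $N^{-1}(E)$. Since $\epsilon$ and $v$ were arbitrary, (7) follows.

Let $\Sigma$ be the union of the sets $\Lambda-\Lambda$ over all spectra $\Lambda$ of $D$.

**Lemma 10.** *There are positive measures $\sigma_j$ on $\partial^*D$, each of mass $P$, such that the functions $G_j=\widehat{N\sigma_j}$ have the following properties.*

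*(a) Each $G_j$ vanishes on $\Sigma$.*

*(b) $G_j\to G$ locally uniformly, together with the first derivatives.*

*(c) Each $\sigma_j$ is purely atomic outside $Z$, and $\sigma_j(Z)\to\sigma(Z)$.*

Disintegrate $\sigma$ along the map $y\mapsto\{\pm N(y)\}$ into projective space. This gives $\sigma=\int\sigma^\omega\,d\rho(\omega)$, where $\rho$ is a probability measure, and $\sigma^\omega$ has mass $P$ and is carried by $\{N=\pm\omega\}$. By (3), $\sigma^\omega$ is purely atomic outside $Z$.

For a fixed $\xi\in\Sigma$, Lemma 9 says that $\omega\mapsto\widehat{N\sigma^\omega}(\xi)$ has integral zero over every Borel set, so it vanishes $\rho$-almost everywhere. Apply this to a countable dense subset of $\Sigma$. By continuity, $\widehat{N\sigma^\omega}$ vanishes on all of $\Sigma$ for $\rho$-almost every $\omega$.

Now choose $\omega_1,\omega_2,\dots$ independently with law $\rho$, and put
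$$\sigma_j=\frac1j(\sigma^{\omega_1}+\dots+\sigma^{\omega_j}).$$
Then (a) holds almost surely. Apply the strong law of large numbers to $\sigma^\omega(Z)$, and to $\int\phi N\,d\sigma^\omega$ for $\phi$ in a countable dense subset of $C(B_\ell)$. Almost surely $\sigma_j(Z)\to\sigma(Z)$ and $N\sigma_j\to N\sigma$ weakly. All these measures have mass at most $P$ and are carried by $B_\ell$, so (b) follows. The lemma is proved.

We now fix some parameters, all independent of the spectrum. Put
$$r=\frac1{20\ell},\qquad b=\frac1{2r},\qquad g_t(\zeta)=e^{-2\pi^2t^2|\zeta|^2}=\mathbb E\,e^{2\pi it\gamma\cdot\zeta}.$$
Choose $M$ so that the bound in Lemma 7 is at most $1/100$ for $R=M$. Choose $a\in(0,b)$ so that $1-g_a\le1/10$ on $B_M$. Define the rapidly decreasing vector field
$$\Theta(\zeta)=\int_a^b\mathbb E\big[\gamma\,e^{2\pi it\gamma\cdot\zeta}\big]dt=2\pi i\,\zeta\int_a^bt\,g_t(\zeta)\,dt. \tag{10}$$
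Since $2\pi i\,\zeta\cdot\Theta(\zeta)=g_b(\zeta)-g_a(\zeta)$, we have
$$\Theta\cdot G=(g_a-g_b)F. \tag{11}$$

Next fix $j$ so large that
$$2\sigma_j(Z)<\frac r2, \tag{12}$$
$$|\partial_v(G_j-G)|\le1\ \text{ on }B_r\text{ for all unit vectors }v, \tag{13}$$
$$\sum_{\lambda\in\Lambda}\big|\Theta\cdot(G-G_j)\big|(\xi-\lambda)\le\frac1{10}\ \text{ for all }\xi\text{ and all spectra }\Lambda. \tag{14}$$
Condition (12) can be met because (4) gives $2\sigma(Z)\le2r/5$. Condition (14) can be met because $|G-G_j|\le2P$, $G_j\to G$ locally uniformly, and all spectra have a common separation constant.

Let
$$\mathcal A=\Big\{k\in\mathbb R^n:\ \int|1-e_k|\,d\sigma_j\le\frac r2\Big\}. \tag{15}$$
For $k\in\mathcal A$, put $\tau_k=(1-e_k)N\sigma_j$. Then $\widehat{\tau_k}(\zeta)=G_j(\zeta)-G_j(\zeta-k)$. By Lemma 10(a),
$$G_j=\widehat{\tau_k}\quad\text{on }k+\Sigma. \tag{16}$$

**Lemma 11.** *If $k\in\mathcal A$, then $k+\Sigma$ has at most one point in $B_r$.*

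By (16) it suffices to show that $J=G_j-\widehat{\tau_k}$ is injective on $B_r$. For $\zeta\in B_r$ and a unit vector $v$,
$$|\partial_vG(\zeta)+2\pi iv|=2\pi\big|(F(\zeta)-1)v+\zeta\,\partial_vF(\zeta)\big|\le8\pi^2\ell r=\frac{2\pi^2}5.$$
Also $|\partial_v\widehat{\tau_k}|\le2\pi\ell\cdot r/2=\pi/20$. Together with (13), this gives
$$|\partial_vJ+2\pi iv|\le\frac{2\pi^2}5+\frac\pi{20}+1<6.$$
Integrating along a segment, we find that $|J(\zeta)-J(\zeta')|\ge(2\pi-6)|\zeta-\zeta'|$ on $B_r$, as required.

The last lemma compares a spectrum with a translate of itself. We work only with the points at which the two sets differ, so that the argument detects even a very sparse set of differences.

**Lemma 12.** *Let $k\in\mathcal A$ and $\eta\in B_r$. If some spectrum $\Lambda$ satisfies $\Lambda+k-\eta\ne\Lambda$, then $k+\Sigma$ has a point in $B_r$ other than $\eta$.*

The set $\Lambda'=\Lambda+k-\eta$ is also a spectrum. Put $X=\Lambda'\setminus\Lambda$ and $Y=\Lambda\setminus\Lambda'$. Both are non-empty, because one spectrum cannot properly contain another. For $\xi\in X$ and $\lambda\in Y$ we write
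$$\zeta=\xi-\lambda+\eta.$$
This point belongs to $k+\Sigma$ and differs from $\eta$. Suppose, for a contradiction, that $|\zeta|>r$ for all such pairs.

We first pass to finite subsets. The number $\#(X\cap B_R)$ is eventually positive and is $O(R^n)$. So there is an $R$ with
$$0<\#(X\cap B_{R+2M})\le2\,\#(X\cap B_R).$$
Let $X_0=X\cap B_R$ and $Y_0=Y\cap B_{R+M}$. If $\lambda\in Y_0$, then $F(\xi-\lambda)=0$ for all $\xi\in\Lambda\cap\Lambda'$. Hence (8) and Lemma 7, applied to $\Lambda'$, give
$$\sum_{\xi\in X\cap B_{R+2M}}|F(\xi-\lambda)|^2\ge0.99.$$
Summing over $\lambda\in Y_0$ and using (8) for $\Lambda$, we obtain $0.99\,\#Y_0\le2\,\#X_0$. In particular $\#Y_0\le4\,\#X_0$.

For a function $u$ on $\mathbb R^n$, define
$$S(u)=\frac1{\#X_0}\sum_{\xi\in X_0}\sum_{\lambda\in Y_0}\overline{F(\xi-\lambda)}\,u(\xi-\lambda+\eta).$$
We estimate $S(\Theta\cdot G)$ from below and from above.

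For the lower bound, fix $\xi\in X_0$ and consider the sum (8). Its real part is at least $\cos(2\pi\ell r)=\cos(\pi/10)>0.95$. The terms with $\lambda\in\Lambda\cap\Lambda'$ vanish. The terms with $\lambda\in Y\setminus Y_0$ have $|\xi-\lambda|>M$, so by the Cauchy–Schwarz inequality they contribute at most $0.1$.

In the remaining terms, replace $F(\zeta)$ by $(g_a-g_b)(\zeta)F(\zeta)$. Since $|\zeta|>r$, we have $g_b(\zeta)\le e^{-\pi^2/2}<0.01$. By the Cauchy–Schwarz inequality, the sum changes by at most
$$\Big(\sum_{\lambda\in Y_0}|F(\zeta)|^2(1-g_a(\zeta))^2\Big)^{1/2}+0.01\le\sqrt{0.01+0.01}+0.01<0.16.$$
Here we used the choice of $a$ for $|\zeta|\le M$, and Lemma 7 for $|\zeta|>M$. Averaging over $\xi\in X_0$ and using (11), we conclude that
$$\operatorname{Re}S(\Theta\cdot G)\ge0.95-0.1-0.16=0.69. \tag{17}$$

For the upper bound, note that $X_0$ and $Y_0$ each give an orthonormal system on every translate of $D$. Therefore, for every $z\in\mathbb R^n$,
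$$|S(e_z)|=\frac1{\#X_0}\Big|\int_{D+z}\sum_{\xi\in X_0}e_\xi\ \overline{\sum_{\lambda\in Y_0}e_\lambda}\ dx\Big|\le\Big(\frac{\#Y_0}{\#X_0}\Big)^{1/2}\le2.$$
By (10), the function $\Theta\cdot\widehat{\tau_k}$ is a superposition of exponentials:
$$\Theta\cdot\widehat{\tau_k}=\int_a^b\!\!\int\mathbb E\big[(\gamma\cdot N(y))\,e_{t\gamma-y}\big]\,(1-e_k(y))\,d\sigma_j(y)\,dt.$$
Since $\mathbb E|\gamma\cdot N(y)|\le1$, it follows from (15) that $|S(\Theta\cdot\widehat{\tau_k})|\le2\cdot b\cdot r/2=1/2$. By (16), $S(\Theta\cdot G_j)=S(\Theta\cdot\widehat{\tau_k})$. By (14) and the bound $|F|\le1$, we have $|S(\Theta\cdot(G-G_j))|\le1/10$. Thus $|S(\Theta\cdot G)|\le0.6$, which contradicts (17).

## Proof of Theorem 1

By Lemma 10(c), the function
$$k\longmapsto\int_{\partial^*D\setminus Z}|1-e_k|\,d\sigma_j$$
is a uniformly convergent sum of multiples of the functions $|1-e^{2\pi ik\cdot y}|$. It is therefore almost periodic in the sense of Bohr. It vanishes at $k=0$, so on a relatively dense set it is smaller than $r/2-2\sigma_j(Z)$, which is positive by (12). Hence $\mathcal A$ is relatively dense in $\mathbb R^n$.

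Let $k\in\mathcal A$, and take any spectrum $\Lambda$. If $\Lambda+k=\Lambda$, then $0\in k+\Sigma$. If not, Lemma 12 with $\eta=0$ gives a point of $k+\Sigma$ in $B_r$. In either case, Lemma 11 shows that $k+\Sigma$ has exactly one point in $B_r$. Call it $\eta_k$.

Now apply Lemma 12 with $\eta=\eta_k$. Since there is no second point,
$$\Lambda+k-\eta_k=\Lambda\quad\text{for every spectrum }\Lambda. \tag{18}$$

Let $L$ be the group of common periods of all the spectra of $D$. By (18), it has a point within distance $r$ of each point of $\mathcal A$, so it is relatively dense. It is discrete because spectra are separated. Hence $L$ is a lattice of rank $n$. Each spectrum is $L$-invariant and has finitely many points in a fundamental parallelepiped of $L$, so it has the form (1). This completes the proof.

**Remark.** Condition (3) was used only to make $\mathcal A$ relatively dense, so the proof also gives partial periodicity. Let $V\subset\mathbb R^n$ be a subspace. Keep (4), but assume only that each set in (3) has a countable orthogonal projection onto $V$. Then $\mathcal A\cap V$ is relatively dense in $V$, and (18) shows that the spectra of $D$ have at least $\dim V$ linearly independent common periods. In Example 6 we may take $V$ to be the vertical axis and $\sigma(Z)=0$. This gives one direction of periodicity, which is all that the non-periodic spectrum in that example has.
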